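\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\oc}[1]{\overset{\circ}{#1}{}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Az}{A_{\rm zar}}
\newcommand{\ulam}{{\underline\lambda}}
\newcommand{\umu}{{\underline\mu}}
\newcommand{\parno}{\par\noindent}

\begin{document}

\title{A short proof of Nakkajima's theorem on the log $p$-adic
relative monodromy-weight conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parno
{\bf Abstract.---}
Nakkajima has proved that, for a projective SNCL scheme with a relative SNCD,
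the log $p$-adic relative monodromy-weight conjecture follows from the log $p$-adic
monodromy-weight conjecture. We give a short proof of this theorem, including the
construction of the bifiltered complex needed to state it. The point is that
one flat extension of scalars identifies the cohomology, with its two filtrations
and its monodromy operator, with the cohomology of a log scheme over a finite field.
The proof works over any locally noetherian $p$-adic base.

\begin{center}{\bf Contents}\end{center}
\parno \S\ref{sec:intro}. Introduction
\parno \S\ref{sec:sncl}. SNCL schemes with relative SNCD's and their thickenings
\parno \S\ref{sec:pw}. Preweight filtrations
\parno \S\ref{sec:A}. The bifiltered complex and its contravariant functoriality
\parno \S\ref{sec:bc}. Flat base change and finite fields
\parno \S\ref{sec:mw}. Log $p$-adic relative monodromy-weight conjecture
\smallskip
\parno References

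\section{Introduction}\label{sec:intro}

Consider a projective semistable family over the complex unit disk with a horizontal
SNCD(=simple normal crossing divisor). By the work of Steenbrink-Zucker \cite{SZ} and
El Zein \cite{E}, completed by a theorem of M.~Saito \cite{Sa}, the weight filtration on the limit
cohomology is the relative monodromy filtration in the sense of \cite[(1.6.13)]{D3}.
In characteristic $p>0$, the weight filtration on the log crystalline cohomology of an
SNCL(=simple normal crossing log) scheme is due to Mokrane \cite{M} over a perfect
field and to Nakkajima \cite{N2} in families. Nakkajima has treated the case with a
horizontal divisor, $l$-adically in \cite{N3} and $p$-adically in \cite{N4}.
Our purpose is to give a simpler proof of the main results of \cite{N4}. We begin by stating them.

Let $S$ be a $p$-adic formal family of log points: its log structure is locally associated to
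${\mathbb N}\to\cO_S$, $1\mapsto 0$. Let $({\mathcal I},\gamma)$ be a quasi-coherent PD-ideal of $\cO_S$
containing $p$, compatible with the canonical divided powers of $p$,
and let $S_0\subset S$ be the exact closed log subscheme which it defines.
Let $(X,D)$ be an SNCL scheme with a relative SNCD over $S_0$ (see (\ref{defi:sncl})),
and let $f$ be its structural morphism to $S$. Let $D^{(k)}$ be the disjoint union of the $k$-fold intersections
of the components of $D$. It is an SNCL scheme, and $D^{(0)}=X$.
Let $Z^{(n,k)}$ be the disjoint union of the intersections of $n+1$ components of $\oc X$ and $k$
components of $\oc D$. It is smooth over $\oc S_0$. Write $a$ for the natural morphisms from these
schemes to $\oc X$ and $\varpi$ for their orientation sheaves, and set
\[
{\mathcal R}^{(n,k)}:=a_*Ru_{Z^{(n,k)}/\oc S*}(\cO_{Z^{(n,k)}/\oc S}\otimes_{\mathbb Z}\varpi).
\]

\begin{theo}[{\bf \cite[(1.4)]{N4}}]\label{theo:A}
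There are a canonical object $(\Az((X,D)/S),P^D,P)$ of the bifiltered derived category
${\rm D}^+{\rm F}^2(f^{-1}(\cO_S))$ and canonical isomorphisms
\begin{gather*}
\theta\wedge\colon Ru_{(X,D)/S*}(\cO_{(X,D)/S})\overset{\sim}{\lo}\Az((X,D)/S),
\tag{1.1.1}\label{eq:theta}\\
\gr^{P^D}_k\Az((X,D)/S)\simeq a_*(\Az(D^{(k)}/S)\otimes_{\mathbb Z}\varpi)(-k)[-k],
\tag{1.1.2}\label{eq:grD}\\
\gr^P_m\Az((X,D)/S)\simeq\bigoplus_{k\geq0}\ \bigoplus_{j\geq\max\{k-m,0\}}
{\mathcal R}^{(2j+m-k,k)}(-j-m)[-2j-m].
\tag{1.1.3}\label{eq:grP}
\end{gather*}
\end{theo}

The Tate twists record the action of the relative Frobenius morphism; see (\ref{prop:fun}).
Set ${\mathcal H}^q(X,D):=R^qf_{(X,D)/S*}(\cO_{(X,D)/S})$. Let $P^D_k{\mathcal H}^q(X,D)$ and
$P_{q+m}{\mathcal H}^q(X,D)$ be the images of $R^qf_*(P^D_k\Az)$ and $R^qf_*(P_m\Az)$, respectively.
The monodromy operator $N$ of \cite{HK} preserves $P^D_k$ and sends $P_w$ into $P_{w-2}$
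(see \S\ref{sec:A}). We drop $D$ from the notation when it is empty.
In the next two statements $\oc X$ is projective over $\oc S_0$.

\begin{conj}[{\bf Log $p$-adic monodromy-weight conjecture (\cite{M}, \cite{N2})}]\label{conj:mw}
For all $q,e\in{\mathbb N}$, the morphism
\[
N^e\colon\gr^P_{q+e}{\mathcal H}^q(X)\lo\gr^P_{q-e}{\mathcal H}^q(X)(-e)
\]
becomes an isomorphism after tensoring with ${\mathbb Q}$.
\end{conj}

\begin{conj}[{\bf Log $p$-adic relative monodromy-weight conjecture (\cite[(1.5)]{N4})}]\label{conj:rmw}
For all $q,k,e\in{\mathbb N}$, the morphism
\begin{equation*}
N^e\colon\gr^P_{q+k+e}\gr^{P^D}_k{\mathcal H}^q(X,D)\lo
\gr^P_{q+k-e}\gr^{P^D}_k{\mathcal H}^q(X,D)(-e)
\tag{1.3.1}\label{eq:rmw}
\end{equation*}
becomes an isomorphism after tensoring with ${\mathbb Q}$.
\end{conj}

The main theorem is the following.

\begin{theo}[{\bf cf.~\cite[(1.6), (13.4)]{N4}}]\label{theo:main}
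Let $\oc S$ be locally noetherian and let $\oc X$ be projective over $\oc S_0$.
If $D^{(k)}/S$ satisfies {\rm(\ref{conj:mw})} for every $k\in{\mathbb N}$,
then $(X,D)/S$ satisfies {\rm(\ref{conj:rmw})}.
\end{theo}

In \cite{N4} the base is a $p$-adic formal scheme of finite type over a complete discrete
valuation ring of mixed characteristics with perfect residue field. Such a base, and any of the
enlargements used in \cite[\S13]{N4}, is noetherian.

The proof in \cite{N4} has two stages. First the filtered cohomology is shown to be a log convergent
isocrystal, which reduces the base to a perfect field. Then the differentials of the spectral sequence
of $P^D$ are shown to be strict for $P$. This uses the proof of the $E_2$-degeneration of the weight
spectral sequence, a specialization argument resting on infinitesimal deformation invariance.
Many of the arguments are given there by reference to \cite{N2}.

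We need no convergent isocrystals, no such degeneration or strictness theorem, and not even the local
freeness of the cohomology. Instead of restricting to a point of the base, we pass to a
\emph{flat} algebra over it, so that cohomology, images and graded quotients are automatically preserved.
Over a suitable flat algebra the cohomology comes from a finite field (Theorem \ref{theo:const}).
Over a finite field the Frobenius splits $P$, and (\ref{theo:main}) is linear algebra.
The local analysis behind (\ref{theo:A}) is also reduced to the inspection of a monomial basis
(Proposition \ref{prop:mono}).

No result of \cite{N2}, \cite{N3} or \cite{N4} is used. Apart from generalities on log schemes and
PD-envelopes, our cohomological inputs are the Poincar\'e lemma (\ref{prop:PL}) and three classical
facts on smooth projective schemes without log structures (\ref{prop:class}).

Several ideas below are borrowed. The double complex and its description of $N$ come from
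\cite{St}, \cite{SZ} and \cite{E}, and their crystalline forms from \cite{M}, \cite{N2} and \cite{N4}.
Removing nilpotents by a power of the Frobenius is Dwork's trick, as used in \cite{BO2} and \cite{O};
the ring in (\ref{lemm:flat}) is an enlargement of the kind constructed in \cite{O}.
Log schemes are reduced to finite fields, by specialization, in \cite{Nak} and \cite{N1}.
Lemma \ref{lemm:lin} is a standard property of monodromy filtrations, in the spirit of
\cite{D1} and \cite[\S1.6]{D3}.

In \S\ref{sec:sncl} we give local coordinates on PD-envelopes.

In \S\ref{sec:pw} we compute three filtrations on their log de Rham complexes.

In \S\ref{sec:A} we prove (\ref{theo:A}).

In \S\ref{sec:bc} we compare a general base with a finite field.

In \S\ref{sec:mw} we prove (\ref{theo:main}).

\bigskip
\parno
{\bf Notations.}
(1) Log structures are fine and are defined on Zariski sites. We write $\oc Y$ for the underlying
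(formal) scheme of a log (formal) scheme $Y$.

(2) The letter $t$ denotes a local section of the log structure $M_S$ which generates $M_S/\cO_S^*$.

(3) The orientation sheaf $\varpi$ of an intersection of components is the top exterior power of the free
abelian group on these components (\cite[(3.1.4)]{D2}). An ordering of the components trivializes it.

(4) On $p$-adic formal objects, PD-envelopes, de Rham complexes, their filtrations and $Ru_*$ are defined
modulo $p^n$ and then by passage to the (derived) limit. The systems of forms which occur consist of quasi-coherent
modules with surjective transition morphisms, so the limit is exact on them.
De Rham complexes of PD-thickenings are taken compatibly with divided powers.

\section{SNCL schemes with relative SNCD's and their thickenings}\label{sec:sncl}

For finite sets $\Lambda_0\neq\emptyset$ and $\Delta_0$ and an integer $c\geq0$, set
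\[
{\mathcal B}:=\cO_S[x_\lambda,y_\mu,w_1,\ldots,w_c]_{\lambda\in\Lambda_0,\mu\in\Delta_0}
\Big/\Big(\prod_{\lambda\in\Lambda_0}x_\lambda\Big).
\]
Let ${\mathbb A}_S$ be its $p$-adic formal spectrum, with the log structure associated to the free monoid on
the $x_\lambda$'s and the $y_\mu$'s. Locally on $S$, it is a log smooth formal scheme over $S$ by
$t\mapsto\prod x_\lambda$.

\begin{defi}[{\bf cf.~\cite[\S\S2--3]{N4}}]\label{defi:sncl}
An {\it SNCL scheme with a relative SNCD} is a log scheme $(X,D)$ over $S_0$, with underlying scheme $\oc X$,
together with closed subschemes $\oc X_\lambda$ $(\lambda\in\Lambda)$ and $\oc D_\mu$ $(\mu\in\Delta)$,
called the components, with the following property. Zariski locally there is a strict \'etale morphism
$(X,D)\to{\mathbb A}_{S_0}$ over $S_0$, with $\Lambda_0\subset\Lambda$ and $\Delta_0\subset\Delta$, such that
$\oc X_\lambda=\{x_\lambda=0\}$ and $\oc D_\mu=\{y_\mu=0\}$.
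Here $x_\lambda:=1$ for $\lambda\notin\Lambda_0$ and $y_\mu:=1$ for $\mu\notin\Delta_0$.
\end{defi}

The sections $x_\lambda$ and $y_\mu$ of the log structure are well defined up to units, since those which
vanish at a point form the unique basis of the stalk of $M_{(X,D)}/\cO^*_X$.
For finite subsets $\ulam\subset\Lambda$ and $\umu\subset\Delta$ with $\ulam\neq\emptyset$,
let $Z_{\ulam,\umu}$ be the intersection of the corresponding components.
Let $D_\umu$ be $\bigcap_{\mu\in\umu}\oc D_\mu$ with the log structure generated by the $x_\lambda$'s.

\begin{defi}\label{defi:adm}
A $p$-adic log PD-thickening $\fD$ of $(X,D)$ over $(S,{\mathcal I},\gamma)$ is {\it admissible} if it is
locally the log PD-envelope of an immersion into a log smooth formal scheme over $S$.
An {\it embedding system} is a simplicial admissible thickening $\fD_\bullet$ of the \v{C}ech diagram
of an open covering of $(X,D)$. We denote the augmentation of this diagram by $\pi$.
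We use the same words for smooth schemes over $\oc S_0$, with $\oc S$ in place of $S$.
\end{defi}

Embedding systems exist: lift the members of a sufficiently fine covering to formal schemes \'etale over
${\mathbb A}_S$'s, and take log PD-envelopes in the products of these lifts.

\begin{lemm}\label{lemm:loc}
Let $\fD$ be admissible. Locally one can lift $x_\lambda$, $y_\mu$, $w_i$ to $\fD$ and choose
$z_1,\ldots,z_r$ in the PD-ideal so that, modulo every $p^n$, $\fD$ is strict and \'etale over
the spectrum of the PD-polynomial algebra ${\mathcal B}\langle z_1,\ldots,z_r\rangle$.
\end{lemm}
\begin{proof}
By \cite[(4.10), (5.6)]{K} we may assume that $\fD$ is the usual PD-envelope of an exact closed immersion
into a log smooth $Y$. Lift $x_\lambda,y_\mu$ to $M_Y$ and $w_i$ to $\cO_Y$.
By exactness $\prod x_\lambda$ and $t$ differ by a unit which is $1$ on $\oc X$; we absorb it in one
$x_\lambda$. Near the given point of $\oc X$, the resulting morphism $Y\to{\mathbb A}_S$ is strict,
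and it is log smooth by the differential criterion \cite[(3.12)]{K}. Hence it is smooth.
Since $\oc X$ is \'etale over ${\mathbb A}_{S_0}$, it is locally defined in $Y$ by ${\mathcal I}$ and a system
$z_1,\ldots,z_r$ of \'etale coordinates of $Y$ over ${\mathbb A}_S$.
Finally, PD-envelopes commute with flat base change (\cite[3.21]{BO1}).
\end{proof}

The lifts of $x_\lambda$ and $y_\mu$ to $\fD$ are again unique up to units. Hence their vanishing defines closed
formal subschemes $\fD_{\ulam,\umu}$ and $\fD_\umu$ of $\fD$. We give the first the trivial log structure and the
second the log structure generated by the $x_\lambda$'s. The coordinates above show that they are admissible
thickenings of $Z_{\ulam,\umu}$ over $\oc S$ and of $D_\umu$ over $S$, respectively.

\begin{prop}[{\bf Poincar\'e lemma (\cite[7.1]{BO1}, \cite[(6.4)]{K}, \cite[1.6--1.8]{Be})}]\label{prop:PL}
For an embedding system $\fD_\bullet$ there is an isomorphism
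\[
Ru_{(X,D)/S*}(\cO_{(X,D)/S})\simeq R\pi_*(\Omega^\bullet_{\fD_\bullet/S}),
\]
functorial in all the data. The same holds for smooth schemes over $\oc S_0$.
\end{prop}

(The comparison morphism is defined in \cite{Be} for any PD-thickening, and its bijectivity is a local question.
Thus it is enough that $\fD_n$ is an envelope locally.)

\section{Preweight filtrations}\label{sec:pw}

Let $\fD$ be admissible. Let $\omega=\omega(\fD):=\Omega^\bullet_{\fD/\oc S}$ be its log de Rham complex over
$\oc S$, the latter having the trivial log structure. It is locally the exterior algebra over $\cO_\fD$ on
$d\log x_\lambda$ $(\lambda\in\Lambda_0)$, $d\log y_\mu$ $(\mu\in\Delta_0)$, $dw_i$ and $dz_i$. The closed form
\[
\theta:=d\log t=\sum_\lambda d\log x_\lambda
\]
is independent of $t$, and $\overline\omega:=\omega/(\theta\wedge\omega)$ is $\Omega^\bullet_{\fD/S}$.

Consider products of forms of three kinds: $dh$ $(h\in\cO_\fD)$, $d\log x_\lambda$ and $d\log y_\mu$.
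We define $\cO_\fD$-submodules of $\omega$ by their generators:
\begin{itemize}
\item[] $V_l$: the products with at most $l$ factors $d\log x_\lambda$;
\item[] $P^D_k$: the products with at most $k$ factors $d\log y_\mu$;
\item[] $P_m$: the products with at most $m$ factors of these two kinds together.
\end{itemize}
Multiplying $x_\lambda$ or $y_\mu$ by a unit $v$ changes its $d\log$ by $v^{-1}dv$.
Hence these are globally defined subcomplexes. Set $\omega_{l,k}:=\gr^V_l\gr^{P^D}_k\omega$.

\begin{prop}\label{prop:mono}
Let $j\geq0$.

$(1)$ $\gr^P_m(\omega/V_j)=\bigoplus_{l+k=m,\ l>j}\omega_{l,k}$, and $P^D$ induces on this sum the
filtration by the index $k$.

$(2)$ For $l\geq1$ there is a residue isomorphism
\[
\omega_{l,k}\simeq\bigoplus_{\#\ulam=l,\ \#\umu=k}
(\Omega^\bullet_{\fD_{\ulam,\umu}/\oc S}\otimes\varpi)[-l-k].
\]

$(3)$ There is a residue isomorphism
\[
\gr^{P^D}_k(\omega/V_j)\simeq\bigoplus_{\#\umu=k}((\omega(\fD_\umu)/V_j)\otimes\varpi)[-k],
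\]
under which $P_m$ corresponds to $P_{m-k}$ and $\theta\wedge$ to $(-1)^k\theta\wedge$.

$(4)$ The following sequence is exact$:$
\[
0\lo\overline\omega\overset{\theta\wedge}{\lo}\omega/V_0\overset{\theta\wedge}{\lo}\omega/V_1
\overset{\theta\wedge}{\lo}\omega/V_2\lo\cdots.
\]
\end{prop}
\begin{proof}
Write $d\log x_\ulam$ and $d\log y_\umu$ for the exterior products over ordered sets $\ulam$ and $\umu$.
The morphisms in (2) and (3) are defined from right to left by
\[
\eta\longmapsto d\log x_\ulam\wedge d\log y_\umu\wedge\widetilde\eta
\qquad\text{and}\qquad
\eta\longmapsto d\log y_\umu\wedge\widetilde\eta .
\]
Here $\widetilde\eta$ is a lift of $\eta$, without logarithmic factors in the first case and without factors
$d\log y_\mu$ in the second. A change of the lift or of the coordinates adds only terms of lower filtration.
So these morphisms are well defined, and they are compatible with $d$ and $\theta\wedge$ as stated.

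What remains is local and $\cO_\fD$-linear. By (\ref{lemm:loc}) and flat base change, we may work modulo $p^n$ and
replace $\cO_\fD$ by ${\mathcal B}\langle z_1,\ldots,z_r\rangle$. Then $\omega$ has a basis over $\cO_S/p^n$ consisting of the
forms
\[
x^\alpha y^\beta\,d\log x_\ulam\wedge d\log y_\umu\wedge\xi ,
\]
where at least one exponent $\alpha_\lambda$ $(\lambda\in\Lambda_0)$ is zero and $\xi$ is a (divided power)
monomial in $w,z,dw,dz$. Call $\lambda\in\ulam$ a vertical pole of this form if $\alpha_\lambda=0$, and call
$\mu\in\umu$ a horizontal pole if $\beta_\mu=0$.
Because $dx_\lambda=x_\lambda d\log x_\lambda$ and $dy_\mu=y_\mu d\log y_\mu$, the submodules $V_l$, $P^D_k$ and $P_m$ are
spanned by the basis elements with at most $l$ vertical poles, at most $k$ horizontal poles, and at most $m$ poles,
respectively. This gives (1). The morphisms in (2) and (3) carry the monomial bases of the right hand sides
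bijectively, up to sign, onto those of the left hand sides. (In (2) the condition that some $\alpha_\lambda$ be zero
is automatic, since $l\geq1$.)

For (4), note that $\theta\wedge$ preserves $\alpha$. Fix $\alpha$ and choose $\lambda_0$ with
$\alpha_{\lambda_0}=0$. Let $G$ be the span of the basis elements with exponent $\alpha$ which do not contain
$d\log x_{\lambda_0}$. The $\alpha$-parts of $\omega$ and of $V_l$ are
\[
G\oplus(d\log x_{\lambda_0}\wedge G)\qquad\text{and}\qquad V_lG\oplus(d\log x_{\lambda_0}\wedge V_{l-1}G).
\]
Since $\theta-d\log x_{\lambda_0}$ multiplies $V_{l-1}G$ into $V_lG$, we may replace $d\log x_{\lambda_0}$ by $\theta$
in both formulas. The $\alpha$-part of the sequence is therefore
\[
0\lo G\lo G/V_0G\oplus\theta\wedge G\lo G/V_1G\oplus\theta\wedge(G/V_0G)\lo\cdots .
\]
Each arrow kills the second summand and maps the first summand isomorphically onto the second summand of the next term.
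\end{proof}

\section{The bifiltered complex and its contravariant functoriality}\label{sec:A}

For $i,j\geq0$ set $A^{ij}:=\omega^{i+j+1}/V_j$; the same formula gives $0$ for $i<0$.
Let $A=A(\fD)$ be the single complex with differential $\delta:=-d+\theta\wedge$, where $d$ raises $i$ and
$\theta\wedge$ raises $j$. We call $A^{\bullet j}$ the $j$-th row. Set
\[
P^D_kA^{\bullet j}:=\text{the image of }P^D_k,\qquad P_mA^{\bullet j}:=\text{the image of }P_{2j+m+1}.
\]
These filtrations are finite over any quasi-compact open subset of $\oc X$, with bounds depending only on the number
of components which meet it. The projections $\omega/V_j\to\omega/V_{j+1}$ define an endomorphism $\nu$ of the complex $A$, with
$\nu(P^D_k)\subset P^D_k$ and $\nu(P_m)\subset P_{m-2}$.

The monodromy operator $N$ is, by definition (\cite[(3.6)]{HK}, \cite[\S7]{N4}), obtained by applying $R\pi_*$ to
the boundary morphism of the exact sequence
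\begin{equation*}
0\lo\overline\omega[-1]\overset{\theta\wedge}{\lo}\omega\lo\overline\omega\lo0
\tag{4.0.1}\label{eq:N}
\end{equation*}
on an embedding system. The sign convention for boundary morphisms plays no role in this paper.

\begin{lemm}\label{lemm:A}
$(1)$ The morphism $\theta\wedge\colon\overline\omega\to A^{\bullet0}\subset A$ is a quasi-isomorphism.
It identifies the boundary morphism of \eqref{eq:N} with $\nu$.

$(2)$ $\gr^{P^D}_kA\simeq\bigoplus_{\#\umu=k}(A(\fD_\umu)\otimes\varpi)[-k]$.
This isomorphism commutes with $\nu$, and $P_m$ corresponds to $P_{m-k}$.

$(3)$ $\gr^P_mA=\bigoplus_{k\geq0}\bigoplus_{j\geq\max\{k-m,0\}}\omega_{2j+m-k+1,k}[1]$, and $P^D$ induces on this sum
the filtration by the index $k$.
\end{lemm}
\begin{proof}
The first assertion of (1) follows from (\ref{prop:mono}) (4). The mapping fiber of $\nu$ is $A\oplus A[-1]$ with
differential $(b,b')\mapsto(\delta b,\nu b-\delta b')$. Send $\eta\in\omega$ to $(\theta\wedge\eta,\eta)$, with both entries
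in the $0$-th row. This is a morphism of complexes, because $\delta(\theta\wedge\eta)=\theta\wedge d\eta$ and
$\nu(\theta\wedge\eta)-\delta\eta=d\eta$. It maps \eqref{eq:N} to the sequence
$0\to A[-1]\to A\oplus A[-1]\to A\to0$, by $\theta\wedge$ on both ends. This proves (1).

(2) follows from (\ref{prop:mono}) (3). Since $\theta\wedge$ sends $P_mA$ into $P_{m-1}A$, the complex $\gr^P_mA$ is the direct sum
of its rows. Hence (3) follows from (\ref{prop:mono}) (1).
\end{proof}

All of this is natural in $\fD$. For an embedding system $\fD_\bullet$ set
\[
\Az((X,D)/S):=R\pi_*A(\fD_\bullet).
\]
We compute $R\pi_*$ as the single complex of the direct images of the Godement resolutions. This is an exact functor
with values in complexes of flasque sheaves. Thus $\Az$ is an actual complex with two filtrations and an
endomorphism $\nu$. By (\ref{prop:PL}), (\ref{prop:mono}) (2) and (\ref{lemm:A}), we have the isomorphisms
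\eqref{eq:theta}, \eqref{eq:grD} and \eqref{eq:grP}, so far without the twists, and $N$ is induced by $\nu$.

\begin{defi}\label{defi:deg}
Let $(X',D')/S'_0$ be another pair, whose components are indexed by the same sets.
A morphism $g\colon(X',D')\to(X,D)$ over a PD-morphism $S'\to S$ has {\it degree} $p^s$ if, up to units,
it pulls back the sections $t$, $x_\lambda$, $y_\mu$ of the log structures to the $p^s$-th powers of
$t'$, $x'_\lambda$, $y'_\mu$, respectively.
\end{defi}

A strict base change has degree $1$. Let $(X,D)^{(p^s)}$ be the base change of $(X,D)$ by the $s$-th power of the
Frobenius of $\oc S_0$. We regard it as lying over $\oc S$ with the sub log structure of $M_S$ generated by $t^{p^s}$.
The relative Frobenius morphism $(X,D)\to(X,D)^{(p^s)}$, called abrelative in \cite{N4}, has degree $p^s$ and lies over the
identity of $\oc S$.

\begin{prop}[{\bf Contravariant functoriality}]\label{prop:fun}
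Let $g$ have degree $p^s$, and let $\fD_\bullet$ and $\fD'_\bullet$ be embedding systems of $(X,D)$ and $(X',D')$.

$(1)$ There is a universal embedding system of $(X',D')$ which maps to $\fD'_\bullet$ over the identity and to $\fD_\bullet$ over $g$.

$(2)$ A morphism $\fD'_\bullet\to\fD_\bullet$ over $g$ induces a bifiltered morphism
\[
g^\sharp\colon\Az((X,D)/S)\lo g_*\Az((X',D')/S')\otimes{\mathbb Q}
\]
which corresponds to $g^*$ under \eqref{eq:theta} and satisfies $\nu g^\sharp=p^sg^\sharp\nu$.
On \eqref{eq:grD} it is $p^{sk}$ times the morphism $g^\sharp$ for $D^{(k)}$.
On the summand of \eqref{eq:grP} with indices $(k,j)$ it is $p^{s(j+m)}$ times the crystalline pull-back.
One may omit $\otimes\,{\mathbb Q}$ if $s=0$ or if $\cO_{S'}$ has no $p$-torsion.
\end{prop}
\begin{proof}
(1): Intersect the covering of $X'$ with the inverse image of the covering of $X$. If $\fD_n$ and $\fD'_n$ are locally the envelopes in
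$Y$ and $Y'$, take the envelope in $Y'\times_SY$. These envelopes glue by their universal property.

(2): We have $g^*\theta=p^s\theta'$ and $g^*d\log x_\lambda=p^sd\log x'_\lambda+v^{-1}dv$ with a unit $v$, and likewise for $y_\mu$.
Hence $g^*\colon\omega\to g_*\omega'$ preserves $V$, $P^D$ and $P$. Under the residue isomorphisms (\ref{prop:mono}) (2) and (3),
it is $p^{s(l+k)}$ and $p^{sk}$ times the pull-back, respectively. Set
\[
g^\sharp:=p^{-s(j+1)}g^*\quad\text{on the $j$-th row.}
\]
This commutes with $\delta$, and the stated formulas follow because $l+k=2j+m+1$ in (\ref{lemm:A}) (3).
The formula for $g^*d\log x_\lambda$ also shows that $g^*\omega\subset p^{s(j+1)}\omega'+V_j$.
If $\cO_{S'}$ has no $p$-torsion, neither has $\omega'/V_j$ by the monomial basis, and the division can be performed integrally.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{theo:A})}]
The twists in \eqref{eq:grD} and \eqref{eq:grP} express (\ref{prop:fun}) (2) for the relative Frobenius morphism.
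It remains to prove the independence of $\fD_\bullet$. Take $g={\rm id}$. By (\ref{prop:fun}) (2), a morphism of embedding systems
induces the identity of each summand of \eqref{eq:grP}. By (\ref{lemm:A}) (3) and the local finiteness of the filtrations, it induces
quasi-isomorphisms on $\Az$, $P^D_k$, $P_m$ and $P^D_k\cap P_m$, that is, an isomorphism in ${\rm D}^+{\rm F}^2(f^{-1}(\cO_S))$.
Since embedding systems have products by (\ref{prop:fun}) (1), these isomorphisms form a transitive system.
They are compatible with $\nu$ and with \eqref{eq:theta}--\eqref{eq:grP}.
\end{proof}

\begin{rema}
Our $V$, $P^D$ and $P$ are the filtrations (4.2.9), (4.2.8) and (4.2.6) of \cite{N4}, and $A$ is the complex of \cite[\S5]{N4},
with one proviso. The denominator printed in \cite[(5.0.3)]{N4} is $V_j\cap P^D_0$. It has to be read as $V_j$, as in \cite{SZ},
for the formula \cite[(1.4.4)]{N4}, which is our \eqref{eq:grP}, to hold.
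Indeed, let $\oc X$ be a smooth curve, $D$ a section and $\fD$ a lift. With the smaller denominator, the form $\theta\wedge d\log y$
in the row $j=1$ would make $\gr^P_{-1}A$ a nonzero sheaf placed in one degree, whereas the right hand side of \eqref{eq:grP} is zero.
\end{rema}

\section{Flat base change and finite fields}\label{sec:bc}

By a {\it base} we mean a noetherian $p$-adically complete ring $R$ with a PD-ideal $I\ni p$, compatible with the canonical divided powers of $p$.
Morphisms of bases are PD-homomorphisms. When $I$ is not mentioned, it is $pR$. We use the following classical results.

\begin{prop}\label{prop:class}
Let $(R,I)$ be a base and let $Z$ be a smooth projective scheme over $R/I$.

$(1)$ {\rm(\cite[7.8, 7.24]{BO1})} The complex $R\Gamma_{\rm crys}(Z/R)$ is perfect. For a morphism of bases $(R,I)\to(R',I')$,
the natural morphism $R\Gamma_{\rm crys}(Z/R)\otimes^L_RR'\to R\Gamma_{\rm crys}(Z_{R'/I'}/R')$ is an isomorphism.

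$(2)$ {\rm(\cite[(1.3)]{BO2}; \cite{Sta} for an arbitrary base)} The relative Frobenius morphism induces isomorphisms
$H^i_{\rm crys}(Z^{(p)}/R)[1/p]\to H^i_{\rm crys}(Z/R)[1/p]$.

$(3)$ {\rm(\cite[Theorem 1]{KM})} If $R=W({\mathbb F}_{p^s})$, then the eigenvalues of the $p^s$-th power Frobenius on
$H^i_{\rm crys}(Z/R)[1/p]$ are algebraic numbers all of whose complex absolute values are $p^{si/2}$.
\end{prop}

We give $S={\rm Spf}(R)$ the log structure with a fixed generator $t$.
A {\it pair over} $R/I$ will mean a projective SNCL scheme with a relative SNCD over $S_0$.
For a pair $(X,D)$ set
\[
K:=\Gamma(\oc X,\Az((X,D)/S)).
\]
It has finite filtrations $P^D$ and $P$. By \eqref{eq:grP} and (\ref{lemm:A}) (3), each of $K$, $P^D_kK$ and $P_mK$ is a finite
successive extension of shifts of the complexes $R\Gamma_{\rm crys}(Z_{\ulam,\umu}/R)$.
By (\ref{prop:class}) (1) and (\ref{prop:fun}) for $s=0$, they are perfect and commute with base change.
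In particular ${\mathcal H}^q(X,D)$, with its filtrations and $N$, is the coherent sheaf associated to the finite $R$-module $H^q(K)$.

For an $R[1/p]$-algebra $C$ set
\[
H^q(X,D;C):=H^q(K\otimes^L_RC).
\]
Let $P^D_k$ and $P_{q+m}$ be the images in it of $H^q(P^D_kK\otimes^L_RC)$ and $H^q(P_mK\otimes^L_RC)$, and let $N$ be induced by $\nu$.
If $C$ is flat over $R[1/p]$, then
\begin{equation*}
H^q(X,D;C)=H^q(X,D;R[1/p])\otimes_{R[1/p]}C,
\tag{5.1.1}\label{eq:flat}
\end{equation*}
compatibly with $N$, with the two filtrations and with their iterated graded quotients.
We write $H\approx H'$ if there is a $C$-linear isomorphism which identifies both filtrations and identifies the
operators $N$ up to a factor in $p^{\mathbb Z}$.

\begin{lemm}\label{lemm:bc}
Let $(R,I)\to(R',I')$ be a morphism of bases. Let $(X,D)$ and $(X',D')$ be pairs over $R/I$ and $R'/I'$ such that
\[
(X',D')^{(p^s)}\simeq(X,D)\otimes_{R/I}R'/I'
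\]
for some $s\geq0$. Then $H^q(X,D;C)\approx H^q(X',D';C)$ for every $R'[1/p]$-algebra $C$.
\end{lemm}
\begin{proof}
The composite $g\colon(X',D')\to(X',D')^{(p^s)}\to(X,D)$ has degree $p^s$. By (\ref{prop:fun}) it induces a bifiltered morphism
$g^\sharp\colon K\to K'[1/p]$ with $\nu g^\sharp=p^sg^\sharp\nu$. On each graded piece $R\Gamma_{\rm crys}(Z_{\ulam,\umu}/R)$ it is,
up to a power of $p$, the base change morphism followed by $s$ relative Frobenius morphisms. By (\ref{prop:class}) (1) and (2),
$K\otimes^L_RR'[1/p]\to K'[1/p]$ is an isomorphism, and so are its analogues for $P^D_k$ and $P_m$. Now apply $\otimes^L_{R'[1/p]}C$.
\end{proof}

The flat algebra which we need is the ring of functions on a small affinoid neighborhood of a point.

\begin{lemm}\label{lemm:flat}
Let $R_0$ be the $p$-adic completion of a finitely generated ring, and let ${\mathfrak p}$ be a prime ideal of $R_0[1/p]$.
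There is a noetherian $p$-adically complete $R_0$-algebra $R_1$ such that

$(1)$ $R_1[1/p]$ is flat over $R_0[1/p]$ and has a prime ideal over ${\mathfrak p};$

$(2)$ the homomorphism $R_0/p\to R_1/p$ factors through a finite local ring.
\end{lemm}
\begin{proof}
Choose a maximal ideal ${\mathfrak n}\supset{\mathfrak p}$ of the affinoid ${\mathbb Q}_p$-algebra $R_0[1/p]$.
Its residue field $L$ is finite over ${\mathbb Q}_p$ (\cite[6.1.2, Corollary 3]{BGR}). Let ${\mathfrak a}$ be the kernel of $R_0\to L$ and
let $B$ be its image. Then $\dim_{{\mathbb F}_p}B/p\leq[L:{\mathbb Q}_p]$. Since $B$ is a $p$-adically complete domain,
$B/p$ is a finite local ring.

Let $R_0[{\mathfrak a}/p]$ be the $R_0$-subalgebra of $R_0[1/p]$ generated by $p^{-1}{\mathfrak a}$, and let $R_1$ be its $p$-adic completion.
The ring $R_0[{\mathfrak a}/p]$ is noetherian, so $R_1$ is flat over it. Inverting $p$, we see that $R_1[1/p]$ is flat over $R_0[1/p]$.
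The homomorphism $R_0[{\mathfrak a}/p]\to L$ kills $p^{-1}{\mathfrak a}$. Thus it has image $B$ and extends to $R_1$.
Hence $R_1[1/p]$ has a prime ideal over ${\mathfrak n}$ and, by going-down, one over ${\mathfrak p}$.
Finally ${\mathfrak a}R_1\subset pR_1$, so $R_0/p\to R_1/p$ factors through $B/p$.
\end{proof}

\begin{theo}[{\bf Comparison with a finite field}]\label{theo:const}
Let $(X,D)$ be a pair over $R/I$ and let ${\mathfrak q}$ be a prime ideal of $R[1/p]$. There exist a flat $R[1/p]$-algebra $C$ having a prime ideal over
${\mathfrak q}$, a finite field $\kappa$, a homomorphism $W(\kappa)[1/p]\to C$ and a pair $(X_\kappa,D_\kappa)$ over $\kappa$ such that
\[
H^q(X,D;C)\approx H^q(X_\kappa,D_\kappa;C)\quad\text{and}\quad
H^q(D^{(k)};C)\approx H^q(D^{(k)}_\kappa;C)
\]
for all $q$ and $k$.
\end{theo}
\begin{proof}
For $h\in I$ we have $h^p=p!\gamma_p(h)\in pR$. Hence $h\mapsto h^p$ defines a homomorphism $R/I\to R/p$.
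Consider the base change of $(X,D)$ by it. This pair is described by a projective scheme, finitely many \'etale charts as in (\ref{defi:sncl}),
and the units relating the $x_\lambda$'s and the $y_\mu$'s of different charts, subject to finitely many equations.
By \cite[\S8, (17.7.8)]{EGA} it descends to the reduction modulo $p$ of a finitely generated subring of $R$.
Let $R_0$ be the $p$-adic completion of this subring. We obtain a morphism of bases $(R_0,pR_0)\to(R,I)$ and a pair $(X_0,D_0)$ over $R_0/p$ with
\begin{equation*}
(X,D)^{(p)}\simeq(X_0,D_0)\otimes_{R_0/p}R/I.
\tag{5.4.1}\label{eq:1}
\end{equation*}

Apply (\ref{lemm:flat}) to the inverse image of ${\mathfrak q}$ in $R_0[1/p]$, and set
\begin{equation*}
(X_1,D_1):=(X_0,D_0)\otimes_{R_0/p}R_1/p.
\tag{5.4.2}\label{eq:2}
\end{equation*}
Let $\kappa$ be the residue field of the finite local ring in (\ref{lemm:flat}) (2), and set
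$(X_\kappa,D_\kappa):=(X_0,D_0)\otimes_{R_0/p}\kappa$.
For large $s$, the $p^s$-th power map of that local ring kills its maximal ideal. Hence the composite of $R_0/p\to R_1/p$ with the $p^s$-th
power map factors as $R_0/p\to\kappa\to R_1/p$, and
\begin{equation*}
(X_1,D_1)^{(p^s)}\simeq(X_\kappa,D_\kappa)\otimes_\kappa R_1/p.
\tag{5.4.3}\label{eq:3}
\end{equation*}
The homomorphism $\kappa\to R_1/p$ lifts to $W(\kappa)\to R_1$, because $W(\kappa)$ is \'etale over ${\mathbb Z}_p$.

Set $C:=(R\otimes_{R_0}R_1)[1/p]$; the tensor product is not completed. By (\ref{lemm:flat}) (1), $C$ is flat over $R[1/p]$ and has a prime ideal
over ${\mathfrak q}$. Applying (\ref{lemm:bc}) to \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:3}, we obtain
\[
H^q(X,D;C)\approx H^q(X_0,D_0;C)\approx H^q(X_1,D_1;C)\approx H^q(X_\kappa,D_\kappa;C).
\]
The formation of $D^{(k)}$ commutes with base change, so the same three steps apply to it.
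\end{proof}

\section{Log $p$-adic relative monodromy-weight conjecture}\label{sec:mw}

Consider finite dimensional graded vector spaces $U=\bigoplus_{i\in{\mathbb Z}}U_i$ with an endomorphism $N$ of degree $-2$.
Morphisms preserve the grading and commute with $N$. We say that $U$ is {\it centered at} $w$ if
$N^e\colon U_{w+e}\to U_{w-e}$ is bijective for every $e\geq0$.

\begin{lemm}\label{lemm:lin}
Let $h\colon U\to U'$ be a morphism, where $U$ is centered at $w$ and $U'$ is centered at $w'$.

$(1)$ If $w=w'$, then the kernel and the cokernel of $h$ are centered at $w$.

$(2)$ If $w>w'$, then $h=0$.
\end{lemm}
\begin{proof}
(1): $N^e$ is an isomorphism from the arrow $U_{w+e}\to U'_{w+e}$ to the arrow $U_{w-e}\to U'_{w-e}$.

(2): Suppose that the image $J$ of $h$ is nonzero, and let $i_0$ and $i_1$ be its lowest and highest degrees.
Since every $N^e\colon J_{w+e}\to J_{w-e}$ is surjective, $i_0+i_1\geq2w$.
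Since every $N^e\colon J_{w'+e}\to J_{w'-e}$ is injective, $i_0+i_1\leq2w'$. This contradicts $w>w'$.
\end{proof}

\begin{prop}\label{prop:fin}
Theorem {\rm\ref{theo:main}} holds over the base $W(\kappa)$ for a finite field $\kappa$.
\end{prop}
\begin{proof}
Let $\#\kappa=p^s$. We extend scalars by an embedding $W(\kappa)[1/p]\to{\mathbb C}$ without changing the notation.
Consider the spectral sequence
\begin{equation*}
E_1^{-k,q+k}=H^q(\gr^{P^D}_kK)\Longrightarrow H^q(K),
\tag{6.2.1}\label{eq:ss}
\end{equation*}
on which $N$ acts. Since $(X,D)^{(p^s)}=(X,D)$, the relative Frobenius morphism is an endomorphism $g$ of degree $p^s$.
By (\ref{prop:fun}) we have a morphism $g^\sharp\colon K\to K'$ and a bifiltered quasi-isomorphism ${\rm id}^\sharp\colon K\to K'$,
where $K'$ is computed from a second embedding system. Thus $\varphi:=({\rm id}^\sharp)^{-1}g^\sharp$ acts linearly on \eqref{eq:ss} and on
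all the cohomology groups below, and $N\varphi=p^s\varphi N$.
In each of these spaces, define the part of degree $i$ to be the sum of the generalized eigenspaces of $\varphi$ for the eigenvalues of absolute
value $p^{si/2}$. Then $N$ has degree $-2$.

Let $Q$ be $K$ or $\gr^{P^D}_kK$. By \eqref{eq:grP} and (\ref{prop:fun}) (2), $H^q(\gr^P_mQ)$ is a direct sum of groups
$H^{q-2j-m}_{\rm crys}(Z_{\ulam,\umu}/W(\kappa))$, on which $\varphi$ is $p^{s(j+m)}$ times the Frobenius.
By (\ref{prop:class}) (3) it is concentrated in degree $q+m$. Hence $H^q(P_mQ)$ has degrees $\leq q+m$, and $H^q(Q/P_mQ)$ has degrees $>q+m$.
The exact sequence $H^q(P_mQ)\to H^q(Q)\to H^q(Q/P_mQ)$ now gives
\begin{equation*}
P_{q+m}H^q(Q):={\rm Im}(H^q(P_mQ)\to H^q(Q))=\bigoplus_{i\leq q+m}H^q(Q)_i.
\tag{6.2.2}\label{eq:split}
\end{equation*}

By (\ref{lemm:A}) (2), $E_1^{-k,q+k}=H^{q-k}(D^{(k)};{\mathbb C})$ compatibly with $N$, and $P_w$ on the left is $P_{w-2k}$ on the right.
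In view of \eqref{eq:split}, the assumption on $D^{(k)}$ says that $E_1^{-k,q+k}$ is centered at $q+k$.
In other words, every term $E_1^{a,b}$ is centered at $b$. The differential $d_r$ lowers $b$ by $r-1$.
By (\ref{lemm:lin}) (1), $E_2^{a,b}$ is centered at $b$. By (\ref{lemm:lin}) (2) and induction, $d_r=0$ for $r\geq2$.
Therefore $\gr^{P^D}_kH^q(K)=E_2^{-k,q+k}$ is centered at $q+k$.
Finally, the $P^D_kH^q(K)$ are graded subspaces of $H^q(K)$. So \eqref{eq:split} for $Q=K$ identifies
$\gr^P_w\gr^{P^D}_kH^q(K)$ with the part of degree $w$ of $\gr^{P^D}_kH^q(K)$, and \eqref{eq:rmw} is bijective.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{theo:main})}]
The question is local on $S$, so let $(X,D)$ be a pair over $R/I$ for a base $(R,I)$.
As observed in \S\ref{sec:bc}, the assumption and the conclusion are statements about the modules
$H^q(D^{(k)};R[1/p])$ and $H^q(X,D;R[1/p])$. Let $M$ be the kernel or the cokernel of \eqref{eq:rmw} for the latter module.
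Let ${\mathfrak q}$ be a prime ideal of $R[1/p]$, and take $C$ and $(X_\kappa,D_\kappa)$ as in (\ref{theo:const}).
The ring $C$ is flat over $R[1/p]$. Being nonzero, it is faithfully flat over the field $W(\kappa)[1/p]$.
Thus \eqref{eq:flat} applies over both bases.

The isomorphisms (\ref{conj:mw}) for $D^{(k)}$ therefore hold for $H^q(D^{(k)};C)\approx H^q(D^{(k)}_\kappa;C)$, and hence for $D^{(k)}_\kappa$.
By (\ref{prop:fin}), $(X_\kappa,D_\kappa)$ satisfies (\ref{conj:rmw}). Consequently \eqref{eq:rmw} is an isomorphism for
$H^q(X_\kappa,D_\kappa;C)\approx H^q(X,D;C)$, which means that $M\otimes_{R[1/p]}C=0$.
The localization of $C$ at a prime ideal over ${\mathfrak q}$ is faithfully flat over $R[1/p]_{\mathfrak q}$, so $M_{\mathfrak q}=0$.
Since ${\mathfrak q}$ is arbitrary, $M=0$.
\end{proof}

\end{document}
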